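\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Semidefinite Representations of\\ Intersection Bodies and Lorentzian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the intersection body of every origin-symmetric polytope, in every dimension, is a spectrahedral shadow. We also prove that the hypograph of $f^{1/d}$ over the nonnegative orthant is a spectrahedral shadow for every Lorentzian polynomial $f$ of degree $d$. Thus, for polytopes, the convex sets produced by the theorems of Busemann and of Brunn--Minkowski have exact descriptions by finite semidefinite programs.
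\end{abstract}

\section{Introduction}

Two classical theorems turn volumes into convex sets. The Brunn--Minkowski theorem says that $\vol_d(x_1K_1+\dots+x_mK_m)^{1/d}$ is concave in $x\geq 0$ for convex bodies $K_i\subset\R^d$. Busemann's theorem \cite{Bus} says that, for a convex body $K=-K$, the function
\[
\rho_{IK}(x)=\vol_{d-1}(K\cap x^\perp)/|x|
\]
is the radial function of a convex body $IK$, which Lutwak \cite{Lut} named the intersection body. Berlow, Brandenburg, Meroni and Shankar \cite{BBMS} showed that $IP$ is semialgebraic when $P$ is a polytope. They also noticed that the curved boundary pieces for the $3$-cube belong to the elliptope, so that they are given by linear matrix inequalities. Convexity of $IP$ without symmetry was studied in \cite{BM}.

For a convex semialgebraic set, a basic question of convex algebraic geometry is whether it is a spectrahedral shadow, that is, a projection of the feasible set of a semidefinite program. Helton and Nie \cite{HN1,HN2} proved this under smoothness and curvature hypotheses and conjectured it in general. Scheiderer \cite{Sch18} disproved the conjecture, and natural sets are now known to fail, including copositive cones \cite{BKT} and, by a recent preprint, some hyperbolicity cones \cite{OAI}. Positive results cover planar sets \cite{Sch21}, smooth hyperbolicity cones \cite{NS}, and the roots of determinants $\det(\sum x_iA_i)$ with $A_i$ positive semidefinite, where second-order cones suffice \cite{SH}. These results do not settle the question for intersection bodies or volume polynomials. Their curvature can vanish or blow up at many different rates near one point, and no determinantal formula is available in general.

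We answer the question for both families, with no genericity assumption. Theorem~\ref{thm:IP} states that $IP$ is a spectrahedral shadow for every polytope $P=-P$. Theorem~\ref{thm:lor} states the same for the hypograph of $f^{1/d}$, where $f$ is any Lorentzian polynomial in the sense of Br\"and\'en and Huh \cite{BH}. This includes all volume polynomials and the basis generating polynomials of all matroids.

Both proofs cover the domain by finitely many thin simplicial cones, on each of which any two linear forms have comparable orders of magnitude. On such a cone we write the gap between the function and its tangent planes as a finite sum of squares with separated variables. Section~\ref{sec:kernels} sets up this calculus. It builds on the factorization criterion of \cite{GPT}, the tensor sums of squares of \cite{Sch21}, and the localization and Hessian integration of \cite{HN1,HN2}. Section~\ref{sec:simplex} treats an integral over a simplicial cone, which is the building block for intersection bodies in Section~\ref{sec:IP}. Section~\ref{sec:lor} is devoted to Lorentzian polynomials and uses only Section~\ref{sec:kernels}.

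\section{Kernels and Flags}\label{sec:kernels}

A \emph{spectrahedral shadow} is an affine image of an affine section of a cone of positive semidefinite matrices. This class is closed under affine images and preimages, finite intersections, convex hulls of finite unions, closures and polars \cite[Section 1]{Sch21}.

\begin{example}\label{ex:cube}
Let $P=[-1,1]^3$ and $x_3\geq x_2\geq x_1>0$. Then
\[
\rho_{IP}(x)=\frac4{x_3}-\frac{(x_1+x_2-x_3)_+^2}{x_1x_2x_3}.
\]
Where $x_3<x_1+x_2$, the inequality $\rho_{IP}\geq1$ says that the symmetric $3\times3$ matrix with unit diagonal and off-diagonal entries $1-x_i/2$ is positive semidefinite. This is the elliptope of \cite{BBMS}. At the wall $x_3=x_1+x_2$ it meets a flat facet, and its Gauss curvature tends to zero. We return to this wall in Example~\ref{ex:cube2}.
\end{example}

\begin{definition}
A \emph{kernel} on a set $X$ is a finite sum $\sum_i a_i(x)b_i(y)$, with arbitrary functions $a_i,b_i:X\to\R$. We write $A\succeq A'$ if $A-A'$ is a finite sum of squares of kernels. For a function $\varphi$ we put
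\[
\delta\varphi=\varphi(y)-\varphi(x),\qquad B_\varphi(x,y)=\delta\varphi-D\varphi(x)(y-x).
\]
\end{definition}

The kernels $\succeq0$ are closed under sums and products, and include $a(x)b(y)$ for $a,b\geq0$. We will use the identities
\begin{equation}\label{eq:rules}
B_{\varphi\psi}=\varphi(x)B_\psi+\psi(x)B_\varphi+\delta\varphi\,\delta\psi,\qquad
q(x)\,\delta r=\delta p-r(y)\,\delta q,\qquad B_r=-\frac{\delta r\,\delta q}{q(x)},
\end{equation}
where $r=p/q$ is a quotient of affine functions. If $\varphi$ is homogeneous of degree one, then $B_\varphi$ has degree zero in $x$ and degree one in $y$. In that case it suffices to prove $B_\varphi\succeq0$ on a cross-section of the cone under consideration.

\begin{lemma}\label{lem:lift}
If $\varphi$ is differentiable on an open polyhedron $X$ and $B_\varphi\succeq0$, then the closure of its epigraph is a spectrahedral shadow.
\end{lemma}
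\begin{proof}
Expanding the squares gives $B_\varphi(x,y)=\ip{A(x)}{A'(y)}$ with positive semidefinite matrices of a fixed size. Consider the pairs $(y,s)\in\overline X\times\R$ for which there is a positive semidefinite $Y$ with $s-\varphi(x)-D\varphi(x)(y-x)=\ip{A(x)}{Y}$ for all $x\in X$. These conditions are affine in $(y,s,Y)$, so they define a spectrahedral shadow. It contains the graph and lies in the closed epigraph. Add the upward ray and take the closure.
\end{proof}

A \emph{flag} is an ordered basis $v=(v_1,\dots,v_m)$ of $\R^m$. Its coordinates are $t_1,\dots,t_m$, and
\[
C_\eps=\{t_1>0,\ 0<t_{i+1}<\eps t_i\text{ for all }i<m\}.
\]

\begin{lemma}\label{lem:cover}
Choose $\eps(v)>0$ for each flag $v$. Then finitely many of the cones $\overline{C_{\eps(v)}}$ cover $\R^m$.
\end{lemma}
\begin{proof}
The case $m=1$ is clear. Fix $v_1\neq0$ and apply induction to the flags $(v_2,\dots,v_m)$ of a complement of $v_1$. This gives finitely many cones whose union is a neighborhood of $v_1$. Now use compactness of the sphere.
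\end{proof}

We may therefore fix a flag, and \emph{all statements below are meant on $C_\eps$, or on a cross-section of it, for sufficiently small $\eps$}. Rescaling $t_i$ positively or adding later coordinates to it does not affect such statements.

For positive functions, $p\lesssim q$ means that $p/q$ is bounded, $p\asymp q$ means $p\lesssim q\lesssim p$, and $p\ll q$ means that $\sup p/q\to0$ as $\eps\to0$. Limits are also taken as $\eps\to0$. Every nonzero linear form $\ell$ has constant sign, and $|\ell|\asymp t_i$ for some $i$.

A kernel is \emph{bounded} if it can be written with bounded $a_i,b_i$. It is \emph{small} if, in addition, one factor of each term tends to zero. For $T\succeq0$ we write $A=O(T)$ if $CT\pm A\succeq0$ for some constant $C$. We write $A=o(T)$ if this holds for every $C>0$ once $\eps$ is small enough. The symbols $O(\sqrt T)$ and $o(\sqrt T)$ denote kernels whose squares are $O(T)$ and $o(T)$.

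These relations assert sum of squares certificates, but they obey the usual rules. Each class is closed under sums and under multiplication by bounded kernels. A small factor turns $O$ into $o$. Moreover $O(\sqrt T)\,O(\sqrt T)=O(T)$ and $o(\sqrt T)\,O(\sqrt T)=o(T)$. All of this follows from $A^2+A'^2\succeq\pm2AA'$ and the identity
\[
2(SS'+AA')=(S+A)(S'+A')+(S-A)(S'-A').
\]

\begin{lemma}\label{lem:amgm}
Let $M=\tau_1^{-\alpha_1}\cdots\tau_k^{-\alpha_k}$, with positive affine functions $\tau_i$ and positive integers $\alpha_i$. Put $z_i=\tau_i(y)/\tau_i(x)$, $\eta_i=\sqrt{z_i}-1$, and
\[
H=\frac{B_M}{M(x)}=z^{-\alpha}-1+\sum_i\alpha_i(z_i-1),\qquad H'=(z^{-\alpha/2}-1)^2+\sum_i\eta_i^2.
\]
Then $H\succeq0$, $H'=O(H)$ and $H=O(H')$. If $H=O(T)$ and $A$ is a small kernel with $A=o(\sqrt T)$, then $A\,(z_i-1)=o(T)$.
\end{lemma}
\begin{proof}
Write $H=\sum_{j=1}^N(\zeta_j-1)$, where each $\zeta_j$ has the form $a(x)b(y)$ with $a,b>0$, and $\prod\zeta_j=1$. Every such sum is $\succeq0$ by Cauchy's proof of the arithmetic--geometric mean inequality: append ones until the length is a power of two, and apply $\zeta+\zeta'\succeq2\sqrt{\zeta\zeta'}$ repeatedly. Replacing $\zeta_j$ by two copies of $\sqrt{\zeta_j}$ gives $H\succeq(\sqrt{\zeta_j}-1)^2$. Hence $H'=O(H)$.

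Conversely, put $L=2^N$ and $r_j=\zeta_j^{1/L}$. A polynomial in $r_j$ of degree at most $L$ with a double zero at $1$ is $O((\sqrt{\zeta_j}-1)^2)$, as one sees by dividing by $(r_j-1)^2$ and comparing coefficients. So $H=L\sum(r_j-1)+O(H')$. Since $\prod r_j=1$, the last sum is a combination of products of two or more factors $r_j-1$. Repeated use of $A^2+A'^2\succeq\pm2AA'$ bounds each product by even powers $(r_j-1)^n$ with $2\leq n\leq L$. Thus $H=O(H')$.

The final claim follows from $z_i-1=2\eta_i+\eta_i^2$.
\end{proof}

Next we need a Taylor formula. Consider coordinates $1=\omega_1\gg\omega_2\gg\dots\gg\omega_m>0$ on a cross-section of $C_\eps$, together with further coordinates $w_1,\dots,w_k\in(0,\eps)$, where $k=0$ is allowed. Put $u_l=\omega_{l+1}/\omega_l$. Call a function \emph{regular} if it is rational in $(w,u)$ with a denominator that does not vanish at the origin. A nonzero affine function of $\omega$ is a monomial in $u$ times such a denominator. A regular function divided by a monomial in $u$ is regular as soon as it is bounded, and then it has a limit.

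\begin{lemma}\label{lem:taylor}
Let $U(w,\omega)$ be a rational function whose denominator is a product of affine functions of $\omega$ and polynomials not vanishing at the origin. Suppose that $U$, $D_\omega U$ and $D^2_\omega U$ are bounded. Put $\ell=\lim D_\omega U$ and $q=\frac12\lim D_\omega^2U$. If all $\delta\omega_i=O(\sqrt T)$ and all $\delta w_j=o(\sqrt T)$, then $\delta U$ is small and
\[
\delta U=\ell(\delta\omega)+o(\sqrt T),\qquad B_U=q(\delta\omega)+o(T).
\]
\end{lemma}
\begin{proof}
The three bounded functions are regular, so the limits exist and $\delta U$ is small. Expand $U$ to second order in $\omega_m$, then its restriction to $\omega_m=0$ in $\omega_{m-1}$, and so on. Expand each resulting first derivative to first order in the same way. We obtain
\[
U=R_0(w)+\sum_{i\geq2}\omega_iR_i(w)+\sum_{2\leq i\leq j}\omega_i\omega_jR_{ij}(w,u_1,\dots,u_{i-1}).
\]
The coefficients are bounded, hence regular. For regular $R$, clearing denominators shows that $\delta R$ is a combination of the $\delta w_j$ and $\delta u_l$ with bounded coefficients. Likewise $B_R$ is a bounded combination of their pairwise products and of the $B_{u_l}$.

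For $l<i\leq j$, the identities \eqref{eq:rules} give $\omega_i(x)\,\delta u_l=o(\sqrt T)$ and $\omega_i(x)\omega_j(x)B_{u_l}=o(T)$. The product rule, together with $\delta(\omega_i\omega_j)=\omega_i(x)\delta\omega_j+\omega_j(x)\delta\omega_i+\delta\omega_i\delta\omega_j$, now gives
\[
B_{\omega_i\omega_jR_{ij}}=R_{ij}(0)\,\delta\omega_i\,\delta\omega_j+o(T),\qquad \delta(\omega_i\omega_jR_{ij})=o(\sqrt T).
\]
The remaining terms contribute $o(T)$ to $B_U$ and $\sum R_i(0)\delta\omega_i+o(\sqrt T)$ to $\delta U$. Differentiating the expansion identifies $R_i(0)$ and $R_{ij}(0)$ with the coefficients of $\ell$ and $q$.
\end{proof}

\section{Integrals over Simplicial Cones}\label{sec:simplex}

Fix a flag of $\R^d$. Let $\Delta$ be a list of linearly independent vectors $p_1,\dots,p_r$, and call $\ell_i=\ip{x}{p_i}$ the \emph{forms of $\Delta$}. With independent standard exponential variables $E_i$, put
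\[
Z_\Delta=\sum_i\ell_iE_i,\qquad g_\Delta(x)=\E|Z_\Delta|.
\]
If all forms have the same sign, then $g_\Delta$ is linear. Otherwise we call $\Delta$ \emph{mixed}, and let $\sigma_\Delta$ be the density of $Z_\Delta$ at zero. Partial fractions give
\begin{equation}\label{eq:rational}
\E(Z_\Delta)_+=\sum_{\ell_i>0}\frac{\ell_i^{\,r}}{\prod_{j\neq i}(\ell_i-\ell_j)},\qquad
\sigma_\Delta=\sum_{\ell_i>0}\frac{\ell_i^{\,r-2}}{\prod_{j\neq i}(\ell_i-\ell_j)}.
\end{equation}

Let $\Delta$ be mixed, and let $a=a_\Delta$ be a positive linear form with $a\asymp\min(\max_i\ell_i,\max_i(-\ell_i))$. Number the forms so that $b_j:=|\ell_j|\gg a$ for $j\leq k$, and $|\ell_i|\lesssim a$ for $i>k$. We take $a$ in the span of $\ell_{k+1},\dots,\ell_r$ and put
\[
\mu=\mu_\Delta=\frac{a^{k+1}}{b_1\cdots b_k}.
\]
After possibly changing all signs, $Z_\Delta=Z'-\sum_{j\leq k}b_jE_j$, where $Z'=\sum_{i>k}\ell_iE_i$ has a positive coefficient of order $a$. Integrating out $E_1,\dots,E_k$ gives
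\begin{equation}\label{eq:Phi}
\E(Z_\Delta)_+=\frac{\E\,\Phi(Z')}{b_1\cdots b_k},\qquad
\Phi(\zeta)=\int_{\R^k_{\geq0}}\Big(\zeta-\sum s_j\Big)_+\exp\Big(-\sum s_j/b_j\Big)\,ds.
\end{equation}
The same formula with $\Phi''$ computes $\sigma_\Delta$. Hence
\begin{equation}\label{eq:sizes}
\min\big(\E(Z_\Delta)_+,\E(Z_\Delta)_-\big)\asymp\mu,\qquad
\sigma_\Delta\asymp\frac{\mu}{a^2}\asymp\frac1a\prod_{i=1}^r\frac{a}{|\ell_i|+a},\qquad \|D^2g_\Delta\|\lesssim\sigma_\Delta .
\end{equation}
For the last bound, note that $D^2g_\Delta$ is the integral over $\{Z_\Delta=0\}$ defining $\sigma_\Delta$, with an extra quadratic factor, and use polar coordinates.

For a positive function $p$ write $[p]=\sqrt{p(y)/p(x)}$. Our model for $B_{g_\Delta}$ is
\[
T_\Delta=\mu(x)\Big(([\mu]-[a])^2+\sum_{j\leq k}([b_j]-[a])^2+[a]^2\sum_{i>k}\big(\delta(\ell_i/a)\big)^2\Big).
\]

\begin{prop}\label{prop:simplex}
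Let $\Delta$ be mixed. Then $B_{g_\Delta}\succeq0$. For a suitable choice of $a$, which we fix from now on, $B_{g_\Delta}=O(T_\Delta)$ and $T_\Delta=O(B_{g_\Delta})$.
\end{prop}
\begin{proof}
We may replace $g_\Delta$ by $g=\E(Z_\Delta)_+$, since $g_\Delta-2g$ is linear. By Gaussian elimination, the span of $\ell_{k+1},\dots,\ell_r$ has a basis $s_1\gg\dots\gg s_m>0$. Take $a=s_1$. If $k\geq1$, first add a combination of $s_2,\dots,s_m$ to $s_1$ so that $s_1$ is proportional to the differential of $\E(Z')_+^{k+1}$ at $s=(1,0,\dots,0)$.

On the cross-section $a=1$ we use the affine coordinates $b_j$ and $\omega_i=s_i$, and put $w_j=1/b_j$. Then $g=M\,U(w,\omega)$ with $M=\prod w_j$ and $U=\E\,\Phi(Z')$. By \eqref{eq:rational} and \eqref{eq:Phi}, the function $U$ satisfies the hypotheses of Lemma~\ref{lem:taylor}, and its limit $U_0$ is positive. If $k\geq1$, then $\lim D_\omega U=0$ by the choice of $a$.

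The limit Hessian $2q$ is positive definite. Indeed, let $Z_0$ be the limit of $Z'$ and let $\dot Z$ be its derivative in a nonzero $\omega$-direction. These are non-proportional linear forms in the $E_i$. If $k\geq1$, the Hessian in this direction is $\E[1_{Z_0>0}Z_0^{k-1}\dot Z^2]/(k-1)!$. If $k=0$, it is a weighted integral of $\dot Z^2$ over the hyperplane $Z_0=0$, which meets the open orthant.

Apply Lemma~\ref{lem:amgm} to $M$, with $H=0$ if $k=0$, and put $T=H+|\delta\omega|^2$. Since $\delta\sqrt{w_j}=-\sqrt{w_j(y)}\,\eta_j$, the kernel $\delta w_j$ is small and $o(\sqrt T)$. So $B_{w_j}=-\delta w_j\,(z_j-1)=o(T)$. Lemma~\ref{lem:taylor} and the chain rule give $B_U=q(\delta\omega)+o(T)$ in the coordinates $(b,\omega)$. By the product rule and the last claim of Lemma~\ref{lem:amgm},
\[
\frac{B_g}{M(x)}=U(y)H+B_U-\delta U\sum_{j\leq k}(z_j-1)=U_0H+q(\delta\omega)+o(T).
\]
To leave the cross-section, multiply by $a(y)M(x)=\mu(x)[a]^2$. This turns $H'+|\delta\omega|^2$ into $T_\Delta$, up to a change of the positive definite form in $\delta\omega$.
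\end{proof}

We now compare different lists. Fix a kernel $T\succeq0$ and a positive function $\nu$. Positive functions $p,q$ are \emph{$\nu$-tied} if $\sqrt{\nu(x)}\,([p]-[q])=O(\sqrt T)$. A bounded function $\varphi$ is \emph{$\nu$-steady at $q$} if $\sqrt{\nu(x)}\,[q]\,\delta\varphi=O(\sqrt T)$. Both properties persist when $\nu$ decreases. Being tied is an equivalence relation, and the functions steady at $q$ form an algebra that depends only on the class of $q$. Furthermore:
\begin{itemize}
\item[(S1)] If $p\lesssim q$ are $\nu$-tied, then $\sqrt{p/q}$ is $\nu$-steady at $q$, with $o$ in place of $O$ if $p\ll q$. This follows from $[q]\,\delta\sqrt{p/q}=\sqrt{(p/q)(x)}\,([p]-[q])$.
\item[(S2)] If $\varphi>0$ is $\nu$-steady at $q$, then $\varphi q$ and $q$ are $\nu\varphi^2$-tied. This follows from $(\delta\varphi)^2\succeq\varphi(x)(\delta\sqrt\varphi)^2$.
\end{itemize}

Let $\Delta_*$ be mixed, with data $a_*,\mu_*,\sigma_*$, and assume $T_{\Delta_*}=O(T)$. Call a linear form $\ell$ \emph{controlled} if there is a positive form $q\lesssim|\ell|+a_*$, which is $\mu_*$-tied to $a_*$, such that $\ell/q$ is $\mu_*$-steady at $q$. The forms of $\Delta_*$ are controlled. The following consequences of (S1) and (S2) all refer to the weight $\mu_*$. If $\ell$ is controlled and $|\ell|\lesssim a_*$, then $\ell/a_*$ is steady. If $\ell$ is controlled and $|\ell|\gtrsim a_*$, then $|\ell|$ is tied to $a_*$. Finally, a linear combination $\ell$ of controlled forms $\ell_i$ is controlled provided that $|\ell_i|\lesssim|\ell|+a_*$ for all $i$, since one can use the largest of their forms $q$.

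\begin{lemma}\label{lem:compare}
Let $\Delta$ be a mixed list with controlled forms. If $a_\Delta\lesssim a_*$ and $\sigma_\Delta\ll\sigma_*$, then $B_{g_\Delta}=o(T)$.
\end{lemma}
\begin{proof}
Steadiness is meant at $a_*$. The function $\kappa=a/a_*$ is $\mu_*$-steady. Put $\nu=\mu_*\kappa^2$ and $\psi=\mu/\nu\asymp\sigma_\Delta/\sigma_*\ll1$. By (S2), the form $a$ and all $b_j$ are $\nu$-tied to $a_*$. For $i>k$ the function $\ell_i/a$ is $\nu$-steady, because
\[
\kappa(x)\,\delta(\ell_i/a)=\delta(\ell_i/a_*)-(\ell_i/a)(y)\,\delta\kappa .
\]
Since $\mu=\nu\psi$, all terms of $T_\Delta$ except the first are $o(T)$, and in the first we may replace $[a]$ by $[a_*]$.

The function $\psi$ is a quotient of two products of equally many positive forms, all $\nu$-tied to $a_*$. Sort the factors of both products by order of magnitude and pair them. Since $\psi$ is bounded, each $t_{l+1}/t_l$ has a nonnegative exponent in its order of magnitude, so every paired quotient is bounded. At least one tends to zero. By (S1) and telescoping, $\sqrt{\nu(x)}\,[a_*]\,\delta\sqrt\psi=o(\sqrt T)$. Therefore
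\[
\sqrt{\mu(x)}([\mu]-[a_*])=\sqrt{\mu_*(x)}\Big((\kappa\sqrt\psi)(y)([\mu_*]-[a_*])+[a_*]\big(\sqrt{\psi(y)}\,\delta\kappa+\kappa(x)\,\delta\sqrt\psi\big)\Big)
\]
is $o(\sqrt T)$. So $T_\Delta=o(T)$, and Proposition~\ref{prop:simplex} applies.
\end{proof}

\section{The Intersection Body is a Spectrahedral Shadow}\label{sec:IP}

Let $P=-P\subset\R^d$ be a full-dimensional polytope with $d\geq3$. Write $\|\cdot\|$ for its norm and $\rho=\rho_{IP}$. For a facet $F$, let $n_F$ be the vector with $\ip{n_F}{\cdot}=1$ on $F$. For a facet or ridge $G$ put
\[
g_G(x)=\int_{\cone G}|\ip xp|\exp(-\|p\|)\,dp .
\]
Any dissection of $G$ into simplices expresses $g_G$ as a positive combination of the functions $g_\Delta$ of their vertex lists. In particular $B_{g_G}\succeq0$. Moreover $T_\Delta=O(B_{g_G})$ for every mixed simplex $\Delta\subset G$ of the same dimension as $G$, since $\Delta$ belongs to some dissection.

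\begin{lemma}\label{lem:identity}
Let $e\in\R^d$ and $\beta_F=\ip{n_F}e$. For a ridge $R=F\cap F'$ put $c_R=(\beta_F-\beta_{F'})^2/|n_F-n_{F'}|$. On the hyperplane $\ip xe=1$ we have
\[
-2(d-1)!\,\rho=\sum_Rc_R\,g_R-\sum_F\beta_F^2\,g_F .
\]
\end{lemma}
\begin{proof}
Polar coordinates give $(d-1)!\,\rho(x)=|x|^{-1}\int_{x^\perp}\exp(-\|p\|)\,dp$. Hence $2(d-1)!\,\rho(x)$ is the integral of $\exp(-\|p\|)$ against the measure $\partial_e^2|\ip xp|$. Integrate by parts twice. We have $\partial_e^2\exp(-\|p\|)=\big((\partial_e\|p\|)^2-\partial_e^2\|p\|\big)\exp(-\|p\|)$. Here $\partial_e\|p\|=\beta_F$ on $\cone F$, and $\partial_e^2\|p\|$ is the sum over $R$ of $c_R$ times the surface measure of $\cone R$.
\end{proof}

Fix a flag $v$. The numbers $\sigma_F(x)=|x|^{-1}\int_{x^\perp\cap\cone F}\exp(-\|p\|)\,dp$ sum to $(d-1)!\,\rho(x)$. On the cross-section $t_1=1$ they are bounded, so by \eqref{eq:rational} they are regular and have limits. The same holds for $\nabla\rho$, by Lemma~\ref{lem:identity}.

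\begin{definition}
A facet $F$ is \emph{thin} if $\lim\sigma_F=0$. The flag is \emph{cylindrical} if there is a vector $e$ with $\ip{v_1}e=1$ such that $\ip{n_F}e=0$ for every facet $F$ that is not thin.
\end{definition}

\begin{example}[Continuation of Example~\ref{ex:cube}]\label{ex:cube2}
For the $3$-cube and $v_1=(1,1,2)$, the plane $v_1^\perp$ touches the top and bottom facets in one vertex each. These two facets are thin, and every flag starting with $v_1$ is cylindrical with $e=(0,0,\frac12)$. For $v_1=(1,1,1)$ no facet is thin and no flag is cylindrical.
\end{example}

For a vector $e$ with $\ip{v_1}e=1$, let $X_e$ be the cross-section $C_\eps\cap\{\ip xe=1\}$. For cylindrical flags, the ridge terms in Lemma~\ref{lem:identity} dominate the facet terms.

\begin{prop}\label{prop:cyl}
If the flag is cylindrical with vector $e$, then $B_{-\rho}\succeq0$ on $X_e$.
\end{prop}
\begin{proof}
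Put $T=\sum_Rc_RB_{g_R}$. Since $g_{-F}=g_F$, it suffices to show $B_{g_F}=o(T)$ whenever $\beta_F>0$. Let $\mathcal U$ be the union of the cones over these facets, all of which are thin. Call $R=F\cap F'$ a \emph{horizon ridge} if $\beta_F>0\geq\beta_{F'}$. Then $c_R>0$ and $e\notin\spn R$. On a generic line parallel to $e$, the norm is convex with slopes $\beta_F$. Hence $\mathcal U$ is the union of the sets $\cone R+\R_{\geq0}e$ over all horizon ridges.

\emph{Step 1: signs on the horizon.} Let $R$ be a horizon ridge and let $v_j$ be the first flag vector not orthogonal to $R$. We claim that $\ip{v_j}{\cdot}\geq0$ on $R$. Otherwise there is a bounded relatively open set $O\subset\cone R$ on which $\ip x\cdot<0$ for all $x\in X_e$. The points $p-\ip xpe$ with $p\in O$ form a bounded subset of $\mathcal U\cap x^\perp$ whose $(d-1)$-volume is bounded below. This contradicts thinness. Consequently, for every basis of $\spn R$ chosen in $R$, the forms of largest order are positive and have order $t_j$.

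\emph{Step 2: a covering of $\mathcal U$.} Put $\Pi=\spn R$ and fix $p_0\in\Pi$ with $\ip{v_j}{p_0}>0$. Move a generic point of $\cone R$ in direction $-p_0$. By Step 1, it eventually leaves the union of the cones over the horizon ridges contained in $\Pi$. It does so for the last time by crossing, transversally, the cone over a $(d-3)$-face of $P$. This face lies in exactly one horizon ridge $R_1\subset\Pi$. The facets around a $(d-3)$-face form a cycle, so the face lies in an even number of horizon ridges. Thus it lies in a horizon ridge $R_2\not\subset\Pi$.

Triangulating these faces, we cover $\mathcal U$ by finitely many cones spanned by bases $\widehat\Delta=(K,p_0,e)$. Here $K$ lists the vertices of a $(d-3)$-simplex in $R_1\cap R_2$. Dissect $F$ into simplices $\Delta$, each contained in one of these cones. It remains to show $B_{g_\Delta}=o(T)$ for each mixed $\Delta$. In that case $K$ has a negative form. Let $a_K$ be the largest absolute value of a negative form of $K$. Step 1 gives $a_K\ll\ip x{p_0}$.

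\emph{Step 3: comparison.} For $i=1,2$ choose a vertex $p_i$ of $R_i$ outside $\spn K$, and put $\Delta_i=(K,p_i)$. By Step 1 these lists are mixed, $a_{\Delta_i}\gtrsim a_K$, and $\mu_{\Delta_i}\asymp\E(Z_{\Delta_i})_-$. Also $T_{\Delta_i}=O(T)$. Let $\Delta_*$ be the list with the larger value $\ip x{p_i}$. Then $\mu_*\lesssim\mu_{\Delta_i}$ for both $i$, and we use the weight $\mu_*$ throughout.

Let $q_K$ and $q_i$ be the largest absolute values of the forms of $K$ and of $\Delta_i$. Deleting one vector from a mixed list leaves a form of order at least $a$, so $q_i\geq q_K\gtrsim a_{\Delta_i}$. Hence $q_K$ and $q_i$ are tied to $a_{\Delta_i}$. Through $q_K$, both $q_1$ and $q_2$ are tied to $a_*$. By (S1), the function $\ip xp/q_i$ is steady for every $p\in\spn\Delta_i$.

Since $p_0\in\spn\Delta_1$ and $\ip x{p_0}\asymp q_1$, the form $\ip x{p_0}$ is controlled. Since $\Delta_1\cup\Delta_2$ spans $\R^d$ and $\ip xe\asymp t_1\gtrsim q_1,q_2$, the form $\ip xe$ is controlled. So all forms of $\widehat\Delta$ are controlled. The forms of $\Delta$ are nonnegative combinations of them, and the negative forms of $\widehat\Delta$ have absolute value at most $a_K\lesssim a_*$. Thus no cancellation occurs above the order $a_*$. The forms of $\Delta$ are therefore controlled, and $a_\Delta\lesssim a_*$.

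Finally, $\cone\Delta\subset\cone\widehat\Delta$ gives $\sigma_\Delta\lesssim\sigma_{\widehat\Delta}$, by polar coordinates. Let $\pi$ be the product of $a_K/(|\ell|+a_K)$ over the forms $\ell$ of $K$. By \eqref{eq:sizes},
\[
\sigma_{\widehat\Delta}\asymp\frac{\pi}{t_1}\cdot\frac{a_K}{\ip x{p_0}}\ll\frac{\pi}{t_1}\lesssim\sigma_* .
\]
Lemma~\ref{lem:compare} completes the proof.
\end{proof}

For the other flags we need a strict form of Busemann's theorem. Its proof adapts the $L^2$ method for Brunn--Minkowski type inequalities, see \cite{CFM,Ngu}.

\begin{lemma}\label{lem:strict}
Suppose that the flag is not cylindrical. Put $e_x=-\nabla\rho(x)/\rho(x)$, and let $e$ be its limit as $x\to v_1$ along the cones $C_\eps$. Then $\ip{v_1}e=1$, and there is $c>0$ such that $-D^2\rho(x)[\xi,\xi]\geq c|\xi|^2$ for all $x\in X_e$ and $\xi\perp e$.
\end{lemma}
\begin{proof}
Euler's relation gives $\ip x{e_x}=1$ and $D^2\rho(x)[x,\cdot]=-2D\rho(x)$. As $e_x\to e$, it therefore suffices to treat unit vectors $\xi\perp e_x$. Let $W=x^\perp\cap\xi^\perp$, and take $p\in x^\perp\cap W^\perp$ with $\ip\xi p=1$. Put $N=d-1$ and $\psi_s(h)=\|p+se_x+h\|$ for $h\in W$. The hyperplane $(x-s\xi)^\perp$ is spanned by $W$ and $p+se_x$. Since $P=-P$, we obtain
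\[
\rho(x-s\xi)=J\cdot Y(s),\qquad Y(s)=\int_W\psi_s^{-N}\,dh,
\]
where $J\asymp1$ does not depend on $s$. The function $Y$ is smooth near $0$, because $x^\perp$ contains no vertex of $P$, and $Y'(0)=0$.

Let $dm=\psi_0^{-N}dh$, and let $n(h)$ be the gradient of the norm at $p+h$. For $\vartheta\in C_c^\infty(W)$ put
\[
\kappa=\ip{n}{e_x+\nabla\vartheta}/\psi_0,\qquad \gamma=\tr D^2\vartheta-N\kappa .
\]
Convexity gives $\psi_s(h+s\nabla\vartheta)\geq\psi_0(h)(1+s\kappa)$. For small $|s|$, a change of variables yields
$Y(s)\leq\int(1+s\kappa)^{-N}\det(I+sD^2\vartheta)\,dm$, with equality at $s=0$. Compare second derivatives and use $(\tr D^2\vartheta)^2\leq(N-1)|D^2\vartheta|^2$, with the Frobenius norm. This gives constants $c_d,C_d>0$ with
\begin{equation}\label{eq:bochner}
-Y''(0)\geq\int\big(|D^2\vartheta|^2-N\kappa^2-\gamma^2\big)\,dm\geq c_d\int\big(|D^2\vartheta|^2+\kappa^2\big)\,dm-C_d\int\gamma^2\,dm .
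\end{equation}

The last integral can be made arbitrarily small. Indeed, $\gamma=\mathcal L\vartheta-N\ip n{e_x}/\psi_0$ with $\mathcal L\vartheta=\psi_0^N\operatorname{div}(\psi_0^{-N}\nabla\vartheta)$, and the second term has mean zero because $Y'(0)=0$. Any $\varphi\in L^2(m)$ orthogonal to the range of $\mathcal L$ lies in $H^1_{\rm loc}$ by elliptic regularity, the weight being locally Lipschitz, and solves $\mathcal L\varphi=0$. Testing with $\chi^2\varphi$ for cutoffs $\chi$ gives $\int\chi^2|\nabla\varphi|^2dm\leq4\int\varphi^2|\nabla\chi|^2dm$. So $\varphi$ is constant, and the range is dense among functions of mean zero.

Fix a large radius, and let $B\subset W$ be the centered ball of that radius. If $F$ is not thin, then $n=\pm n_F$ on a subset of $B$ whose measure is bounded below uniformly in $x$ and $\xi$. This holds because the cones over $\pm(p+B)$ fill all but a small proportion of $x^\perp$. Let $w$ be the mean of $\nabla\vartheta$ on $B$. The Poincar\'e inequality on $B$ gives
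\[
\ip{n_F}{e_x+w}^2\lesssim\int\big(|D^2\vartheta|^2+\kappa^2\big)\,dm .
\]

If the lemma were false, \eqref{eq:bochner} would thus produce $x_n\to v_1$ and vectors $e_n$ with $\ip{x_n}{e_n}=1$ and $\ip{n_F}{e_n}\to0$ for all facets $F$ that are not thin. The cones over these facets cover $v_1^\perp$, so no unit vector of $v_1^\perp$ is orthogonal to all their normals. Hence the $e_n$ are bounded, and a limit point shows that the flag is cylindrical.
\end{proof}

\begin{prop}\label{prop:noncyl}
If the flag is not cylindrical, then $B_{-\rho}\succeq0$ on $X_e$, with $e$ as in Lemma~\ref{lem:strict}.
\end{prop}
\begin{proof}
We may assume $t_1=\ip xe$, so that $\omega_i=t_i$ for $i\geq2$ are coordinates on $X_e$. By Lemma~\ref{lem:identity} we can write $-\rho=h+\sum c_\Delta g_\Delta$ with $c_\Delta>0$. The sum collects the mixed simplices from dissections of the ridges contained in $v_1^\perp$. Each remaining mixed simplex has a form of order $1$, so $D^2h$ is bounded by \eqref{eq:sizes}. Lemma~\ref{lem:taylor} gives
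\[
B_h=q(\delta\omega)+o(|\delta\omega|^2),\qquad q=\tfrac12\lim D^2h .
\]
The forms of each $\Delta$ in the sum are a basis of $\spn(\omega_2,\dots,\omega_d)$. So $g_\Delta$ is homogeneous of degree one in $\omega$, and $D^2g_\Delta[\omega,\omega]=0$. Lemma~\ref{lem:strict}, in direction $\omega/\omega_2$, shows that the coefficient $q_2$ of $(\delta\omega_2)^2$ in $q$ is positive.

Suppose first that every $\Delta$ in the sum has $k\geq2$. Keep $\omega_2$ fixed and let all ratios $\omega_{l+1}/\omega_l$ with $l\geq2$ tend to zero. Then $\sigma_\Delta\asymp a^{k-1}/(b_1\cdots b_k)\to0$, so all $D^2g_\Delta\to0$. By Lemma~\ref{lem:strict}, the form $q$ is positive definite. Thus $B_h\succeq0$, and we are done by Proposition~\ref{prop:simplex}.

Now suppose that some $\Delta$ has $k\leq1$. Put $b=a$ if $k=0$ and $b=b_1$ if $k=1$. Then $b\asymp\omega_2$ and $\mu=a^2/b$. For $i>k$,
\[
\sqrt{b(y)}\,\delta(\ell_i/b)=\sqrt{\mu(x)}\Big((\ell_i/a)(y)\,([\mu]-[b])+[b]\,\delta(\ell_i/a)\Big)=O(\sqrt{T_\Delta}).
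\]
By linearity the same bound holds with any $\omega_j$ in place of $\ell_i$. Put $T=T_\Delta+|\delta\omega|^2$. For $j\geq3$ we get
\[
\delta\omega_j=b(y)\,\delta(\omega_j/b)+(\omega_j/b)(x)\,\delta b=o(\sqrt T).
\]
Hence $B_h=q_2|\delta\omega|^2+o(T)$. Proposition~\ref{prop:simplex} now gives $B_h+c_\Delta B_{g_\Delta}\succeq0$, and the other summands are $\succeq0$ as well.
\end{proof}

\begin{theorem}\label{thm:IP}
Let $P=-P\subset\R^d$ be a full-dimensional polytope. Then $IP$ and its polar body are spectrahedral shadows.
\end{theorem}
\begin{proof}
For $d\leq2$ the body $IP$ is a polytope. Let $d\geq3$. For every flag, Propositions~\ref{prop:cyl} and~\ref{prop:noncyl} provide a cross-section of $C_\eps$ on which
\[
B_{1/\rho}=\frac{B_{-\rho}}{\rho(x)^2}+\frac{(\delta\rho)^2}{\rho(x)^2\rho(y)}\succeq0 .
\]
Since $1/\rho$ is homogeneous of degree one, $B_{1/\rho}\succeq0$ on $C_\eps$. By Lemma~\ref{lem:lift}, the set $IP\cap\overline{C_\eps}$ is a spectrahedral shadow. By Lemma~\ref{lem:cover}, finitely many of these sets cover $IP$. By Busemann's theorem, $IP$ is their convex hull. The statement on the polar follows by duality.
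\end{proof}

\section{Volumes and Lorentzian Polynomials}\label{sec:lor}

A form $f$ of degree $d\geq2$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and each of its partial derivatives of order $d-2$ is a quadratic form with at most one positive eigenvalue \cite[Theorem 2.25]{BH}. Linear substitutions with nonnegative coefficients preserve this class, and $f^{1/d}$ is concave on the nonnegative orthant \cite[Section 2]{BH}. We use M-convexity only through the greedy property: the lexicographically largest element of an M-convex set maximizes every partial sum $\beta_1+\dots+\beta_l$.

\begin{theorem}\label{thm:lor}
Let $f$ be a Lorentzian polynomial of degree $d$ in $m$ variables. Then
\[
\{(x,s)\in\R^m_{\geq0}\times\R\mid s\leq f(x)^{1/d}\}
\]
is a spectrahedral shadow.
\end{theorem}

\begin{proof}
Assume $f\neq0$. For each flag, $C_\eps$ lies either inside or outside the orthant. By Lemmas~\ref{lem:lift} and~\ref{lem:cover} it suffices to prove $B_{-f^{1/d}}\succeq0$ in the first case. By homogeneity, this means
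\begin{equation}\label{eq:goal}
Df(x)(y-x)\succeq0\qquad\text{on } C_\eps\cap\{f=1\}.
\end{equation}

\emph{Step 1: coordinates.} Replace $v_l$ by a positive multiple of $v_1+\eps_0v_2+\dots+\eps_0^{l-1}v_l$, with $\eps_0$ small and rapidly increasing multiples. Then $v_1$ and all $v_{l+1}-v_l$ are nonnegative. In particular, $f$ is Lorentzian in the coordinates $t$.

Let $V$ be the symmetric multilinear form of $f$. We regard exponent vectors as multisets of indices, and write $\beta\pm l$ for adding or removing the index $l$. Call $\beta$ \emph{admissible} if $V(v^\beta)>0$. Replacing an index by a later one preserves admissibility. Let $\alpha$ be the lexicographically largest admissible exponent. Then $\beta$ with $|\beta|=d$ is admissible exactly when its partial sums are at most those of $\alpha$.

Call $h$ \emph{heavy} if $\alpha_h>0$, and \emph{light} otherwise. Variables before the first heavy index do not occur in $f$, so we discard them. Let $h(l)$ be the largest heavy index $\leq l$. Replacing $l$ by $h(l)$ preserves admissibility. Define new coordinates by
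\[
\tau_h=V(\,\cdot\,,v^{\alpha-h})/V(v^\alpha)\quad(h\text{ heavy}),\qquad \tau_l=t_l\quad(l\text{ light}).
\]
Each $\tau_h-t_h$ is a combination of later coordinates.

Put $\omega_l=\tau_l/\tau_{h(l)}$ for light $l$, and $r_h=\tau_{h'}/\tau_h$ for consecutive heavy indices $h<h'$. For heavy $h<l$, the quotient $\tau_l/\tau_h$ is a nonconstant monomial in $(\omega,r)$. So is $\tau^{\beta-\alpha}$ for admissible $\beta\neq\alpha$. Each $t_l/\tau_l$ is a polynomial in $(\omega,r)$ with constant term $1$. After scaling $f$, we therefore have $f=U/M$, where $M=\tau^{-\alpha}$ and $U$ is a polynomial in $(\omega,r)$ with $U(0)=1$.

On $\{f=1\}$ we have $M=U\to1$. Since $M-U=(1-f)M$, it follows that
\begin{equation}\label{eq:split}
M(x)\,Df(x)(y-x)=M(x)H-B_U(x,y),
\end{equation}
with $H,z_h,\eta_h$ from Lemma~\ref{lem:amgm}.

Let $\tilde y$ be the point with the heavy $\tau$-coordinates of $x$ and with $\omega(\tilde y)=\omega(y)$. Put $\xi=\tilde y-x$ and $x_s=x+s\xi$. Let $\zeta_h$ have the $\tau$-coordinates of $\tilde y$ at the indices $l$ with $h(l)=h$, and zero elsewhere. Then $y-\tilde y=\sum_h(z_h-1)\zeta_h$, so
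\begin{equation}\label{eq:three}
B_U(x,y)=B_U(\tilde y,y)+\int_0^1(1-s)D^2U(x_s)[\xi,\xi]\,ds+\sum_h(z_h-1)\int_0^1D^2U(x_s)[\xi,\zeta_h]\,ds .
\end{equation}

The first term is $o(H)$. Indeed, on the subspace $\omega=\omega(y)$, the function $U$ is a polynomial in $r$ whose coefficients are bounded functions of $y$. We have $\delta\sqrt{r_h}=\sqrt{r_h(x)}\,\eta_{h'}-\sqrt{r_h(y)}\,\eta_h$. Hence $\delta r_h$ is small and $o(\sqrt H)$, and $B_{r_h}=-\delta r_h\,(z_h-1)=o(H)$.

The heavy coordinates are constant along $x_s$, so both integrands in \eqref{eq:three} are polynomials in $s$. Gaussian quadrature replaces the integrals by finite sums with positive weights and nodes in $(0,1)$. Fix a node $s$, and evaluate $t,\tau$ at $x_s$ from now on. Since $r(x_s)=r(x)$ and $\omega(x_s)=(1-s)\omega(x)+s\omega(y)$, every nonconstant monomial in $(\omega,r)$ becomes a small kernel $\succeq0$. For heavy $j\leq l$, the kernel $t_l(\xi)/\tau_j$ is small. The kernel $t_l(\zeta_h)/\tau_j$ is bounded, and it is small if $j<l$.

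\emph{Step 2: the quadratic forms.} For $|\gamma|=d-1$ put $\lambda_\gamma=V(\,\cdot\,,v^\gamma)$, and for $|c|=d-2$ put $q_c=V(\,\cdot\,,\cdot\,,v^c)$. We ignore those that vanish identically. Let $b(\gamma)$ be the least index $b$ with $\gamma+b$ admissible. It is heavy. Put
\[
m_\gamma=\tau^{\gamma-\alpha}\,\tau_{b(\gamma)},\qquad \Lambda_\gamma=\lambda_\gamma/\tau_{b(\gamma)}.
\]
Then $m_\gamma$ is a monomial in $(\omega,r)$, the kernel $\Lambda_\gamma(\xi)$ is small, and $\Lambda_\gamma(\zeta_h)$ is bounded.

Given $c$, let $i$ be the least index with $q_c(v_i,\cdot)\neq0$, and let $j=b(c+i)$. Then $i\leq j$ and $b(c+j)=i$. Suppose that $i\leq l<j$. Then $q_c(v_i,v_i)=q_c(v_i,v_l)=0$ and $q_c(v_l,v_l)\geq0$. As $q_c$ has exactly one positive eigenvalue,
\begin{equation}\label{eq:parallel}
q_c(v_l,\cdot)\text{ is a multiple of }\lambda_{c+i}\quad\text{for all }l<j .
\end{equation}
The restriction of $q_c$ to $\spn(v_i,v_j)$ is nondegenerate and has a positive direction, and $v_i$ is isotropic if $i<j$. Splitting off this subspace gives constants $\kappa,\kappa'$ and a positive semidefinite form $Q_c$ with
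\[
q_c=\kappa\,\lambda_{c+i}\lambda_{c+j}+\kappa'\lambda_{c+i}^2-Q_c .
\]
By \eqref{eq:parallel}, the form $Q_c$ involves only the coordinates $t_l$ with $l>j$. Put $\bar m_c=m_{c+i}=m_{c+j}$, $n_c=\bar m_c\,\tau_j/\tau_i$ and $\widehat Q_c=Q_c/\tau_j^2$. Then
\begin{equation}\label{eq:qc}
\tau^{c-\alpha}q_c=\bar m_c\Big(\kappa\,\Lambda_{c+i}\Lambda_{c+j}+\kappa'\frac{\tau_j}{\tau_i}\Lambda_{c+i}^2\Big)-n_c\widehat Q_c .
\end{equation}

\emph{Step 3: the linear forms are negligible.} Define
\[
N_s=\sum_\gamma m_\gamma\Lambda_\gamma(\xi)^2+\sum_cn_c\widehat Q_c(\xi)\succeq0 .
\]
We claim that $m_\gamma\Lambda_\gamma(\xi)^2=o(N_s)$ for every $\gamma$. Let $b=b(\gamma)$ and $\beta=\gamma+b$. If $\beta=\alpha$, then $\lambda_\gamma$ is a multiple of the linear form $\tau_b$, which vanishes on $\xi$.

Otherwise some index $l$ in $\beta$ can be replaced by an earlier index $l'$ without losing admissibility. Indeed, let $l'$ be the first position where $\beta$ and $\alpha$ differ, and let $l$ be the next index occurring in $\beta$. By minimality of $b$ we have $l\neq b$. Put $c=\gamma-l$, with $i,j$ as in Step 2. Then $\lambda_\gamma=q_c(v_l,\cdot)$ and $q_c(v_{l'},v_b)>0$. In particular $i\leq l'<l$ and $i\leq b$.

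If $l<j$, then \eqref{eq:parallel} shows that $b=j$ and that $\Lambda_\gamma$ is a constant multiple of $\Lambda_{c+i}$. Moreover $m_\gamma=m_{c+i}\,\tau_l/\tau_i$, and $\tau_l/\tau_i$ is small. The claim follows.

If $l\geq j$, then $\gamma+i$ is admissible, so $b=i$. Thus $q_c(v_{l'},v_i)>0$, which forces $j\leq l'<l$. The form $\lambda_\gamma$ is a constant linear combination of $\lambda_{c+i}$, $\lambda_{c+j}$ and $Q_c(v_l,\cdot)$. Using the Cauchy--Schwarz inequality for $Q_c$ and evaluating at $\xi$, we get
\[
m_\gamma\Lambda_\gamma^2\preceq C\,\frac{\tau_l}{\tau_j}\Big(\frac{\tau_j^2}{\tau_i^2}\,\bar m_c\Lambda_{c+i}^2+\bar m_c\Lambda_{c+j}^2+\frac{\tau_j}{\tau_i}\,n_c\widehat Q_c\Big).
\]
Since $\tau_l/\tau_j$ is small, the claim follows again.

\emph{Step 4: conclusion.} The heavy coordinates of $\xi$ vanish, so
\[
D^2U[\xi,\xi]=M\,D^2f[\xi,\xi],\qquad D^2U[\xi,\zeta_h]=M\,D^2f[\xi,\zeta_h]-\alpha_hM\,Df[\xi].
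\]
Here $D^2f$ and $Df$ are combinations of the $t^cq_c$ and the $t^\gamma\lambda_\gamma$ with positive constant coefficients. Each $t_l/\tau_l$ equals $1$ plus a small kernel. By \eqref{eq:qc} and Step 3, there is a constant $c_0>0$ with
\[
-D^2U(x_s)[\xi,\xi]\succeq c_0N_s .
\]
Similarly, $D^2U(x_s)[\xi,\zeta_h]$ is a bounded combination of the kernels $m_\gamma\Lambda_\gamma(\xi)$ and $n_c\widehat Q_c(\xi,\zeta_h)$. All of them are small. The former are $o(\sqrt{N_s})$ by Step 3. The latter are $o(\sqrt{N_s})$ because $Q_c$ is a sum of squares of linear forms in the $t_l$ with $l>j$, and these are small on $\zeta_h/\tau_j$.

Let $N$ be the sum of the $N_s$ over the nodes. By Lemma~\ref{lem:amgm}, the last term of \eqref{eq:three} is $o(H+N)$. So the right side of \eqref{eq:split} is $\succeq c_1(H+N)$ for some $c_1>0$. This proves \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:volume}
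The hypograph of each of the following functions is a spectrahedral shadow.
\begin{enumerate}
\item $\vol_d(x_1K_1+\dots+x_mK_m)^{1/d}$ on $\R^m_{\geq0}$, for arbitrary convex bodies $K_i\subset\R^d$.
\item $\big(\sum_B\prod_{i\in B}x_i\big)^{1/d}$ on $\R^m_{\geq0}$, where $B$ runs over the bases of a matroid of rank $d$.
\item $f^{1/d}$ on any polyhedral cone contained in the closed hyperbolicity cone of a hyperbolic form $f$ of degree $d$, where $f$ is positive in the open cone.
\item $\vol_k(P\cap(x+L))^{1/k}$ on the projection of $P$ to $L^\perp$, for any polytope $P$ and any subspace $L$ of dimension $k\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
Degree one is trivial. Volume polynomials and basis generating polynomials are Lorentzian \cite{BH}. In the third case, substituting the generators of the polyhedral cone gives a stable form with nonnegative coefficients, which is Lorentzian \cite[Proposition 2.2]{BH}.

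In the last case, triangulate the projection of $P$ compatibly with the projections of all its faces. Over each simplex, the fiber above $\sum\lambda_ix_i$ is the Minkowski combination of the fibers above the vertices $x_i$, by parametric linear programming. Apply the first case to each simplex. By Brunn's concavity theorem, the hypograph is the convex hull of these finitely many pieces.
\end{proof}

\begin{remark}
By \cite{OAI}, the word ``polyhedral'' cannot be dropped in the third case. Our proofs give no bound on the size of the representations, because Lemma~\ref{lem:cover} uses compactness. They also leave open whether second-order cones suffice in Theorems~\ref{thm:IP} and~\ref{thm:lor}, as they do for the determinantal polynomials of \cite{SH}.
\end{remark}

\end{document}
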